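\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\He}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[From a non-negative kernel to a regular curve]{From a non-negative kernel to a regular curve in the Heisenberg group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chousionis, Li and Zhang proved that a $1$-Ahlfors regular subset $E$ of the first Heisenberg group lies on a $1$-Ahlfors regular curve as soon as the non-negative kernel $K_4$ defines a bounded operator on $L^2(E)$. Their argument reduces the problem to the theory of Menger curvature in metric spaces. We give a short direct proof which uses no curvature and quotes no rectifiability or traveling salesman theorem. It consists of an identity for four points and two minimality arguments, and it produces a regular parametrization of the curve.
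\end{abstract}

\maketitle

\section{Introduction and preliminaries}

By theorems of David \cite{D} and of Mattila, Melnikov and Verdera \cite{MMV}, the $1$-Ahlfors regular planar sets on which the Cauchy transform is $L^2$-bounded are exactly those which lie on regular curves. The passage from the operator to the curve goes through Menger curvature. This paper concerns a counterpart of that result in the Heisenberg group, for which curvature turns out to be unnecessary.

We write the \emph{Heisenberg group} as $\He=\R^2\times\R$, with product
\[
(v,z)\cdot(v',z')=\bigl(v+v',\,z+z'+\tfrac12\, v\wedge v'\bigr),\qquad v\wedge v'=v_1v_2'-v_2v_1'.
\]
The Kor\'anyi norm $\|(v,z)\|=(|v|^4+z^2)^{1/4}$ defines a left invariant metric $d(p,q)=\|p^{-1}q\|$, and the dilation $\delta_r(v,z)=(rv,r^2z)$ multiplies distances by $r$. All balls are open. Given a Borel set $E\subset\He$, put $\mu=\cH^1|_E$ and $L^2(E)=L^2(\mu)$. The set $E$ is \emph{$1$-Ahlfors regular} if, for some $C_E\geq1$,
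\[
C_E^{-1}r\leq\mu(B(p,r))\leq C_Er,\qquad p\in E,\quad 0<r\leq\diam E.
\]

\begin{defn}
Let $I\subset\R$ be a closed interval. A \emph{$C$-regular path} is a $1$-Lipschitz map $\gamma:I\to\He$ such that $\gamma^{-1}(B(x,r))$ has Lebesgue measure at most $Cr$ for all $x\in\He$ and $r>0$.
\end{defn}

The image $\Gamma$ of such a path is a $1$-Ahlfors regular curve. Indeed, $\cH^1(\Gamma\cap B)\leq|\gamma^{-1}(B)|$ for each ball $B$, and the lower bound holds for every connected set.

Chousionis and Li \cite{CL} introduced the non-negative kernels
\[
K_\alpha(v,z)=\frac{|z|^{\alpha/2}}{\|(v,z)\|^{\alpha+1}},\qquad\alpha>0.
\]
They showed that $K_8$ gives an $L^2$-bounded operator on regular curves, and that a $1$-Ahlfors regular set on which $K_2$ does so lies on a regular curve. F\"assler and Orponen \cite[Theorem 1.7]{FO} lowered the first exponent to $4$, which is optimal by work of Zhang \cite{Z}. Chousionis, Li and Zhang raised the second exponent to $4$, so that $K_4$ characterizes uniform $1$-rectifiability. Our aim is to reprove their result, \cite[Theorem 1.3]{CLZ}, in the following form.

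\begin{thm}\label{main}
Let $E\subset\He$ be $1$-Ahlfors regular, bounded or not. Suppose that the operators
\[
T_\ve f(p)=\int_{E\setminus B(p,\ve)}K_4(p^{-1}q)f(q)\,d\mu(q),\qquad\ve>0,
\]
all have norm at most $C_T$ on $L^2(E)$. Then $E$ lies on a $1$-Ahlfors regular curve. More precisely, it lies in the image of a $C$-regular path, where $C$ depends only on $C_E$ and $C_T$.
\end{thm}

The proof in \cite{CLZ} is a brief reduction to two earlier results. One is an estimate for the Menger curvature of triples in $\He$ \cite[Proposition 4.5]{CL}. The other is the curvature criterion of F\"assler and Violo \cite[Corollary 3.20]{FV}, which combines Hahlomaa's parametrization theorem for metric spaces \cite{H} with a construction of regular continua. We keep only the first step of \cite{CLZ}, which is to test $T_\ve$ on the indicator of a ball. Everything after it is proved here, using nothing beyond basic integration theory and the Arzel\`a--Ascoli theorem.

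In Section \ref{sec:sup} an identity for four points turns the hypothesis into a bound for suprema. This mirrors the equivalence of the $\beta_2$ and $\beta_\infty$ conditions for $1$-regular Euclidean sets; see \cite{DS}. In Section \ref{sec:short} we find short paths through finite subsets of $E$. This is a traveling salesman estimate in the sense of Jones \cite{J}, and related theorems in $\He$ are in \cite{FFP,LS,L}. The idea of cutting a set in its middle third, and charging only a fraction of the length of a bridge, is taken from the proof of Jones's theorem by Bishop and Peres \cite[Chapter 10]{BP}. We apply it to a cheapest configuration at each scale, so that no record of earlier cuts is needed. In Section \ref{sec:reg} we show that shortest paths are automatically regular. Obtaining regularity from minimality is a familiar idea, and the closest local-to-global statement is in \cite{FV}. Our competitor comes from the classical $2$-opt exchange, combined with the pigeonhole principle much as in \cite{CKT}.

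From now on $E$ is as in Theorem \ref{main} and has more than one point. Constants, including those implicit in $\lesssim$, depend at most on $C_E$ and $C_T$. We will use two elementary properties of $\He$.
\begin{itemize}
\item[(D)] For each $\theta>0$, every ball of radius $r$ can be partitioned into at most $N(\theta)$ sets of diameter at most $\theta r$. This follows from compactness of the closed unit ball, by translating and dilating. In particular, $\mu(B(p,r))\lesssim r$ for all $p\in E$ and all $r>0$.
\item[(Q)] Any two points $p,q$ are joined by a path $[p,q]$ of length at most $5d(p,q)$. Indeed, one reaches $(v,z)$ from $0$ by the segment to $(v,0)$ followed by the horizontal lift of a square of area $|z|$.
\end{itemize}

We write $p^{-1}q=(v_{pq},z_{pq})$. Both components are antisymmetric in $p,q$. The group law gives $v_{pb}-v_{pa}=v_{ab}$ and the area formula
\begin{equation}\label{area}
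\tfrac12\,v_{pa}\wedge v_{pb}=z_{pb}-z_{pa}-z_{ab}.
\end{equation}
Finally, let $B$ be a ball of radius $r$ centered on $E$. By monotone convergence,
\begin{equation}\label{energy}
\iint_{B^2}\frac{z_{ab}^2}{d(a,b)^5}\,d\mu(a)\,d\mu(b)=\lim_{\ve\to0}\langle T_\ve\chi_B,\chi_B\rangle\leq C_T\,\mu(B)\lesssim r.
\end{equation}
The operators play no further role.

\section{A Carleson estimate for the non-horizontal part}\label{sec:sup}

For a nonempty set $F\subset\He$, and for $x\in E$ and $r>0$, let
\[
Z(F)=\sup_{p,q\in F}|z_{pq}|,\qquad Z(x,r)=Z(E\cap B(x,r)).
\]
The function $Z(\cdot,r)$ is lower semicontinuous and is bounded by $4r^2$.

\begin{prop}\label{carleson}
Let $x_0\in E$, $0<R\leq2\diam E$ and $r_k=(3/4)^kR$. Then
\[
\sum_{k\geq0}r_k^{-4}\int_{B(x_0,R)}Z(x,r_k)^2\,d\mu(x)\lesssim R.
\]
\end{prop}

The following lemma lets us replace one of the two points in $z_{pq}$ by an average.

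\begin{lem}\label{average}
Let $p,q\in E$, $d(p,q)\leq3r$ and $0<s\leq\min(r,\diam E)$. Then
\[
|z_{pq}|\lesssim\frac rs\,Z(p,s)+\frac1s\int_{B(p,s)}|z_{aq}|\,d\mu(a)+\frac{r^2}{s^4}\iint_{B(p,s)^2}|z_{ab}|\,d\mu(a)\,d\mu(b).
\]
\end{lem}

\begin{proof}
Let $a,b\in E\cap B(p,s)$. Like any three vectors in the plane, $v_{pa},v_{pb},v_{pq}$ satisfy
\[
(v_{pa}\wedge v_{pb})\,v_{pq}+(v_{pb}\wedge v_{pq})\,v_{pa}+(v_{pq}\wedge v_{pa})\,v_{pb}=0.
\]
Substituting \eqref{area} and collecting the terms with $z_{pq}$, we obtain
\[
z_{pq}\,v_{ab}=(z_{pb}-z_{pa}-z_{ab})\,v_{pq}-(z_{pb}+z_{bq})\,v_{pa}+(z_{pa}+z_{aq})\,v_{pb}.
\]
Hence $|z_{pq}||v_{ab}|\lesssim rZ(p,s)+s(|z_{aq}|+|z_{bq}|)$. Since $d(a,b)^2\leq2s|v_{ab}|+|z_{ab}|$ and $|z_{pq}|\leq9r^2$, it follows that
\[
d(a,b)^2\,|z_{pq}|\lesssim srZ(p,s)+s^2(|z_{aq}|+|z_{bq}|)+r^2|z_{ab}|.
\]
Integrate this in $a$ and $b$ over $B(p,s)$. The integral of $d(a,b)^2$ is $\gtrsim s^4$, because each ball $B(a,s/(2C_E^2))$ has at most half the measure of $B(p,s)$. Dividing by $s^4$ gives the lemma.
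\end{proof}

\begin{proof}[Proof of Proposition \ref{carleson}]
Let $\lambda=(3/4)^m\leq1/3$. The integer $m$ is chosen below, and until then the implicit constants do not depend on it. Let $x\in E$, $0<r\leq R$, $s=\lambda r/2$ and $p,q\in E\cap B(x,r)$. Apply Lemma \ref{average} to the pair $(p,q)$, and then estimate its middle term by applying it to the pairs $(q,a)$ with $a\in E\cap B(p,s)$. This gives
\[
|z_{pq}|\lesssim\frac{Z(p,s)+Z(q,s)}{\lambda}+\frac1{\lambda^4r^2}\iint_{B(x,2r)^2}|z_{ab}|\,d\mu(a)\,d\mu(b).
\]
We have $Z(p,s)\leq Z(y,\lambda r)$ for all $y\in E\cap B(p,s)$, which is a subset of $B(x,2r)$ of measure $\gtrsim\lambda r$. The same holds for $q$. Squaring, using Cauchy--Schwarz, and taking the supremum over $p,q$, we get
\begin{equation}\label{pointwise}
Z(x,r)^2\lesssim\frac1{\lambda^3r}\int_{B(x,2r)}Z(y,\lambda r)^2\,d\mu(y)+\frac1{\lambda^8r^2}\iint_{B(x,2r)^2}z_{ab}^2\,d\mu(a)\,d\mu(b).
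\end{equation}

Now put
\[
B_k=B(x_0,4R-3r_k)\supset B(x_0,R),\qquad S_k=r_k^{-4}\int_{B_k}Z(x,r_k)^2\,d\mu(x),
\]
and note the trivial bound $S_k\lesssim R$. If $x\in B_k$, then $B(x,2r_k)\subset B_{k+m}$. Integrating \eqref{pointwise} with $r=r_k$ over $B_k$ and using Fubini's theorem, we find
\[
S_k\lesssim\lambda S_{k+m}+\lambda^{-8}r_k^{-5}\iint_{\substack{a,b\in B(x_0,4R)\\ d(a,b)<4r_k}}z_{ab}^2\,d\mu(a)\,d\mu(b).
\]
Fix $m$ so large that $\lambda$ times the implicit constant is at most $1/2$. The sum of $r_k^{-5}$ over those $k$ with $4r_k>d(a,b)$ is $\lesssim d(a,b)^{-5}$. So \eqref{energy} and the trivial bound give, for every $n$,
\[
\sum_{k=0}^nS_k\leq\frac12\sum_{k=0}^{n+m}S_k+CR\leq\frac12\sum_{k=0}^nS_k+C'R.
\]
Thus $\sum_kS_k\leq2C'R$.
\end{proof}

\section{A short path through a finite subset}\label{sec:short}

In this section we deduce a length bound from Proposition \ref{carleson}.

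\begin{prop}\label{short}
There is a constant $M\geq1$ with the following property. If $B\subset\He$ is a ball of radius $r$, $a,b\in B$, and $X\subset E\cap B$ is finite, then some path from $a$ to $b$ of length at most $Mr$ passes through all points of $X$.
\end{prop}

A \emph{network} on a finite set $X\subset\He$ consists of a family of subsets of $X$, called \emph{clusters}, and a family of two-point subsets of $X$, called \emph{bridges}. We require that any two points of $X$ be joined by a chain in which consecutive points share a cluster or a bridge. The \emph{cost} of the network is
\[
\sum_{\text{clusters }F}\diam F+\frac13\sum_{\text{bridges }\{p,q\}}d(p,q).
\]
Let $L(X,t)$ be the least cost of a network on $X$ whose clusters have diameter at most $t$. The minimum is attained, as there are only finitely many networks.

If $Y\subset X$, then deleting some clusters contained in $Y$ and adding a network on $Y$ turns a network on $X$ into another one. Also, there is an absolute constant $C_0$ such that
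\begin{equation}\label{crude}
L(Y,t)\leq C_0t\qquad\text{whenever }\diam Y\leq4t.
\end{equation}
To see this, use (D) to partition $Y$ into boundedly many clusters, and join one of them to each of the others by a bridge. When $Z$ is small we can do better.

\begin{lem}\label{split}
If $F\subset\He$ is finite and $D=\diam F>0$, then
\[
L(F,3D/4)\leq D+C\,Z(F)^2/D^3.
\]
\end{lem}

\begin{proof}
After a dilation, $D=1$. Put $h=Z(F)$. By \eqref{crude} we may assume that $h$ is below a small absolute constant. Choose $a,b\in F$ with $d(a,b)=1$. Then $|v_{ab}|\geq1/2$, and we set $e=v_{ab}/|v_{ab}|$. By \eqref{area}, $|e\wedge v_{ap}|\leq12h$ for $p\in F$, so $|e\wedge v_{pq}|\leq24h$ for $p,q\in F$.

Let $\xi(p)=\langle e,v_{ap}\rangle+c$. This function is $1$-Lipschitz, so we can choose $c$ with $\xi(F)\subset[0,1]$. For $p,q\in F$,
\[
d(p,q)^4=\bigl(|\xi(p)-\xi(q)|^2+|e\wedge v_{pq}|^2\bigr)^2+z_{pq}^2\leq|\xi(p)-\xi(q)|^4+Ch^2.
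\]
Therefore, if $I$ is an interval with $1/3\leq|I|\leq2/3$, the set $F_I=F\cap\xi^{-1}(I)$ satisfies
\[
\diam F_I\leq|I|+C'h^2\leq3/4.
\]
If $\xi(F)$ contains some $u\in[1/3,2/3]$, take the clusters $F_{[0,u]}$ and $F_{[u,1]}$, which share a point. Otherwise take the clusters $F_{[0,1/3]}$ and $F_{[2/3,1]}$ and one bridge between them, which costs at most $1/3$. In both cases we get a network on $F$ of cost at most $1+2C'h^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
By (Q) we may assume that $X$ has at least two points. Let $D=\diam X$ and $x_0\in X$. We claim that, for $0<t\leq D$,
\begin{equation}\label{step}
L(X,3t/4)\leq L(X,t)+Ct^{-4}\int_{B(x_0,2D)}Z(x,2t)^2\,d\mu(x).
\end{equation}

Take a network which attains $L(X,t)$, and let $\cF$ be the family of its clusters of diameter greater than $3t/4$. No ball $B(x,2t)$ contains more than $4C_0/3$ members of $\cF$. Otherwise, by \eqref{crude}, we could lower the cost by replacing them with a network on $X\cap B(x,2t)$. On the other hand, if $p\in F\in\cF$, then $F\subset B(x,2t)$ for all $x\in B(p,t)$, and $B(p,t)$ is a subset of $B(x_0,2D)$ of measure $\gtrsim t$. Hence
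\[
t\sum_{F\in\cF}Z(F)^2\lesssim\int_{B(x_0,2D)}\sum_{\substack{F\in\cF\\ F\subset B(x,2t)}}Z(F)^2\,d\mu(x)\lesssim\int_{B(x_0,2D)}Z(x,2t)^2\,d\mu(x).
\]
Replacing each $F\in\cF$ with the network given by Lemma \ref{split} proves \eqref{step}.

Clearly $L(X,D)\leq D$. Sum \eqref{step} over $t=(3/4)^kD$ and apply Proposition \ref{carleson} with $R=2D$. This gives $L(X,t)\lesssim D$ for all $t>0$. When $t$ is small enough, no cluster has two points. The bridges then form a connected graph on $X$ of total length $\lesssim D\leq2r$. Take a walk which traverses each edge of a spanning tree twice, put $a$ at its start and $b$ at its end, and join consecutive points using (Q).
\end{proof}

\section{A regular curve which contains $E$}\label{sec:reg}

The only property of $E$ used in this section is Proposition \ref{short}. We first treat the part of $E$ in a ball.

\begin{lem}\label{local}
There is a constant $C_1$ with the following property. If $B\subset\He$ is a ball of radius $r$ and $a,b\in B$, then there is a $C_1$-regular path $\gamma:[0,\ell]\to\He$ from $a$ to $b$, with $\ell\leq Mr$, whose image contains $E\cap B$.
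\end{lem}

\begin{proof}
Let $X\subset E\cap B$ be finite. By Proposition \ref{short} and the Arzel\`a--Ascoli theorem, there is a shortest path $\gamma$ from $a$ to $b$ through $X$, and its length is at most $Mr$. We parametrize it by arc length and show that it is regular.

Fix a ball $B(x,\rho)$. Cut $\gamma$ into consecutive arcs of length $\rho$ and a shorter remainder. \emph{Mark} the arcs of length $\rho$ which meet $B(x,\rho)$, and let $n$ be their number. The marked arcs lie in $B(x,2\rho)$, and $|\gamma^{-1}(B(x,\rho))|\leq(n+1)\rho$. We must bound $n$, and may assume $n\geq1$.

By (D), partition $B(x,2\rho)$ into at most $N=N(1/20)$ sets of diameter at most $\rho/10$. If there are more than $N^2$ marked arcs, then two of them, $\sigma$ from $p$ to $q$ and a later one $\sigma'$ from $p'$ to $q'$, satisfy $d(p,p')\leq\rho/10$ and $d(q,q')\leq\rho/10$. Write the path as a concatenation and make the exchange
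\[
\tau_1\ \sigma\ \tau_2\ \sigma'\ \tau_3\quad\longmapsto\quad\tau_1\ [p,p']\ \overline{\tau_2}\ [q,q']\ \tau_3,
\]
where $\overline{\tau_2}$ is $\tau_2$ run backwards. By (Q), this shortens the path by at least $\rho$. The other marked arcs survive, possibly reversed, so we can repeat the exchange until at most $N^2$ marked arcs remain.

Suppose that this takes $j$ exchanges. The resulting path still runs from $a$ to $b$ through $X\setminus B(x,2\rho)$. It also still visits $B(x,2\rho)$, since the endpoints of marked arcs are never removed. At one such visit, insert a loop through $X\cap B(x,2\rho)$ of length at most $2M\rho$, as provided by Proposition \ref{short}. We obtain a competitor for $\gamma$, so $j\rho\leq2M\rho$. Thus $n\leq N^2+2j\leq N^2+4M$, and $\gamma$ is $C_1$-regular with $C_1=N^2+4M+1$.

Now take finite sets $X_1\subset X_2\subset\cdots$ whose union is dense in $E\cap B$, and let $\gamma_i:[0,\ell_i]\to\He$ be corresponding shortest paths. Then $\ell_i$ increases to some $\ell\leq Mr$. Extend each $\gamma_i$ to $[0,\ell]$ by the constant $b$. A subsequence converges uniformly to a $1$-Lipschitz path $\gamma$ from $a$ to $b$. Its image is compact and contains every $X_i$, so it contains $E\cap B$. If $u<\ell$ and $\gamma(u)$ lies in a given open ball, then eventually $u<\ell_i$ and $\gamma_i(u)$ lies in that ball. By Fatou's lemma, $\gamma$ is $C_1$-regular.
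\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $E$ is bounded, apply Lemma \ref{local} to a ball containing it. In general we go through $E$ one shell at a time. The shell $A=\{1\leq\|p\|\leq2\}$ is compact and connected. So, with $\eta=1/(2M)$, we can choose $a_0,\dots,a_n\in A$ such that
\[
a_n=\delta_2a_0,\qquad d(a_i,a_{i+1})<\eta,\qquad A\subset\bigcup_{i<n}B(a_i,\eta),
\]
where $n$ depends only on $M$. For $j\geq0$ and $i<n$, apply Lemma \ref{local} to the ball $\delta_{2^j}B(a_i,\eta)$ with endpoints $\delta_{2^j}a_i$ and $\delta_{2^j}a_{i+1}$. Each of these paths takes time at most $2^{j-1}$. Their concatenation over $i$ is an $nC_1$-regular path $\gamma_j$ from $\delta_{2^j}a_0$ to $\delta_{2^{j+1}}a_0$. It covers $E\cap\delta_{2^j}A$, takes time at most $n2^{j-1}$, and stays in $\{2^{j-1}\leq\|p\|\leq2^{j+2}\}$. The lemma also gives a $C_1$-regular path $\gamma_*$ which covers $E\cap B(0,2)$ and ends at $a_0$.

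The concatenation $\gamma=\gamma_*\gamma_0\gamma_1\cdots$ is a $1$-Lipschitz map on $[0,\infty)$ whose image is closed and contains $E$. Let $B$ be a ball of radius $\rho$. The paths $\gamma_j$ with $2^j\leq\rho$ take total time at most $n\rho$. At most four of the other $\gamma_j$ meet $B$. Indeed, if $\gamma_j$ and $\gamma_k$ both do and $\rho<2^j\leq2^k$, then $2^{k-1}\leq2^{j+2}+2\rho<6\cdot2^j$, so $k\leq j+3$. Therefore
\[
|\gamma^{-1}(B)|\leq(C_1+n+4nC_1)\rho,
\]
and $\gamma$ is the required regular path.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C.~J. Bishop and Y.~Peres, \emph{Fractals in probability and analysis}, Cambridge University Press, 2017.

\bibitem{CKT} B.~Chandra, H.~Karloff and C.~Tovey, New results on the old $k$-opt algorithm for the traveling salesman problem, \emph{SIAM J. Comput.} 28 (1999), 1998--2029.

\bibitem{CL} V.~Chousionis and S.~Li, Nonnegative kernels and $1$-rectifiability in the Heisenberg group, \emph{Anal. PDE} 10 (2017), 1407--1428.

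\bibitem{CLZ} V.~Chousionis, S.~Li and L.~Zhang, On singular integrals with non-negative kernels in the Heisenberg group, arXiv:2605.17680.

\bibitem{D} G.~David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 157--189.

\bibitem{DS} G.~David and S.~Semmes, \emph{Analysis of and on uniformly rectifiable sets}, American Mathematical Society, 1993.

\bibitem{FO} K.~F\"assler and T.~Orponen, Singular integrals on regular curves in the Heisenberg group, \emph{J. Math. Pures Appl.} 153 (2021), 30--113.

\bibitem{FV} K.~F\"assler and I.~Y. Violo, On various Carleson-type geometric lemmas and uniform rectifiability in metric spaces: Part 1, arXiv:2310.10519.

\bibitem{FFP} F.~Ferrari, B.~Franchi and H.~Pajot, The geometric traveling salesman problem in the Heisenberg group, \emph{Rev. Mat. Iberoam.} 23 (2007), 437--480.

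\bibitem{H} I.~Hahlomaa, Curvature integral and Lipschitz parametrization in $1$-regular metric spaces, \emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 99--123.

\bibitem{J} P.~W. Jones, Rectifiable sets and the traveling salesman problem, \emph{Invent. Math.} 102 (1990), 1--15.

\bibitem{L} S.~Li, Stratified $\beta$-numbers and traveling salesman in Carnot groups, arXiv:1902.03268.

\bibitem{LS} S.~Li and R.~Schul, An upper bound for the length of a traveling salesman path in the Heisenberg group, \emph{Rev. Mat. Iberoam.} 32 (2016), 391--417.

\bibitem{MMV} P.~Mattila, M.~S. Melnikov and J.~Verdera, The Cauchy integral, analytic capacity, and uniform rectifiability, \emph{Ann. of Math.} 144 (1996), 127--136.

\bibitem{Z} L.~Zhang, Sharp boundedness criteria for nonnegative kernels on regular curves in the Heisenberg group, arXiv:2610.27730.

\end{thebibliography}
\end{document}
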